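\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\LL}{\mathsf L}
\newcommand{\pt}{\mathsf p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Signs and sizes of the coefficients of Hirzebruch genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sign rule of Berglund and Bergstr\"om for the Hirzebruch $L$-polynomials holds for every multiplicative sequence whose leading coefficients $\lambda_k$ are positive with $\lambda_k^{1/k}$ increasing. We determine the coefficients of the $L$-polynomials up to a factor $3/2$, with optimal constants. We also find exactly which real elliptic genera have the signs of the $L$-genus, and which have those of the $\hat A$-genus.
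\end{abstract}

\maketitle

\section{Introduction}
In the polynomials of Hirzebruch's signature theorem,
\begin{align*}
\LL_1 &= \tfrac13\pt_1,\\
\LL_2 &= \tfrac1{45}\big(7\pt_2-\pt_1^2\big),\\
\LL_3 &= \tfrac1{945}\big(62\pt_3-13\pt_2\pt_1+2\pt_1^3\big),\\
&\ \ \vdots
\end{align*}
the sign of a term depends only on its number of factors. Weiss \cite[Appendix A]{Weiss} treated terms with at most three factors. Berglund and Bergstr\"om \cite{BB} proved the rule in general, by writing each coefficient as a symmetrized alternating multiple zeta value. The aim of this note is to find out how far the rule extends to other genera, and how large the coefficients are.

Let $K$ be a multiplicative sequence with real coefficients and characteristic series $Q(z)$, see \cite[\S1]{Hirzebruch}. Write
$$K_k=\sum_J \lambda_J\,\pt_{j_1}\cdots\pt_{j_r},$$
where $J=(j_1,\ldots,j_r)$ runs through the partitions of $k$. For $K=\LL$ we write $h_J$ instead of $\lambda_J$. The \emph{leading coefficients} $\lambda_k$, those of the $\pt_k$, can be prescribed freely and determine $K$. We say that $K$ has \emph{$L$-signs} if $(-1)^{r-1}\lambda_J>0$ for all $J$, \emph{weak $L$-signs} if $(-1)^{r-1}\lambda_J\geq0$ for all $J$, and \emph{$\hat A$-signs} if $(-1)^r\lambda_J>0$ for all $J$.

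\begin{theorem}\label{thm:roots}
Suppose that $\lambda_k>0$ for all $k$.
\begin{enumerate}
\item If $\lambda_1<\lambda_2^{1/2}<\lambda_3^{1/3}<\cdots$, then $K$ has $L$-signs.
\item The multiplicative sequence with leading coefficients $\lambda_k^s$ has weak $L$-signs for every $s>0$ if and only if $\lambda_1\leq\lambda_2^{1/2}\leq\lambda_3^{1/3}\leq\cdots$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pick}
Let $\xi\colon[0,\infty)\to[0,1]$ be measurable with bounded support, and let
$$Q(z)=\exp\int_0^\infty\frac{z\,\xi(x)}{1+xz}\,dx .$$
Then $K$ has $L$-signs, unless $Q(z)=1+\rho z$ for some $\rho\geq0$.
\end{corollary}

The sign rule \cite[Corollary 3]{BB} is the case where $\xi$ is the indicator function of the union of the intervals $[(\pi n)^{-2},(\pi(n-\frac12))^{-2}]$, $n\geq1$. For decreasing $\xi$, the $\lambda_k$ are the moments of a probability measure, and the weak signs follow from the one-dimensional case of Sahi's higher correlation inequalities \cite{Sahi,LS}. In other directions, Li \cite{Li} has carried the method of \cite{BB} over to the $\mathrm{Td}^{1/2}$- and $\Gamma$-genera, and the multiplicative sequences with only non-negative coefficients are classified in \cite{ASS}.

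For the $L$-polynomials themselves, the sign rule can be sharpened to a two-sided estimate. Let $\alpha_J!=\alpha_1!\cdots\alpha_k!$, where $\alpha_i$ is the multiplicity of $i$ in $J$, and put
$$M_J=\frac{(r-1)!}{\alpha_J!\,\pi^{2k}}\sum_{i=1}^r\big(4^{j_i}-1\big).$$

\begin{theorem}\label{thm:bounds}
For every partition $J$ with $r\geq2$ parts,
$$\tfrac23\,M_J<(-1)^{r-1}h_J<M_J .$$
Both constants, $\frac23$ and $1$, are best possible.
\end{theorem}

The $\hat A$-genus has $\hat A$-signs \cite[Theorem 4]{BB}. It is joined to the $L$-genus by the elliptic genera of Ochanine \cite{Ochanine,HBJ}, which are given by $Q(x^2)=x/f(x)$, where $f=x+\cdots$ is the odd solution of
$$f'^2=1-2\delta f^2+\eps f^4 .$$
The $L$-genus has $(\delta,\eps)=(1,1)$ and the $\hat A$-genus has $(\delta,\eps)=(-\frac18,0)$. In this family we can describe the range of each sign rule completely. Let $t_-=1.3008\ldots$ and $t_+=1.5196\ldots$ be the unique positive roots of
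\begin{align*}
A(t)&=539t^3+446t^2-908t-760,\\
B(t)&=25333t^4-32000t^3+39120t^2-64736t-14768,
\end{align*}
respectively.

\begin{theorem}\label{thm:ellL}
For an elliptic genus with real $\delta$ and $\eps$, the following are equivalent.
\begin{enumerate}
\item[(i)] It has $L$-signs.
\item[(ii)] The coefficient of $\pt_1$ is positive, and those of $\pt_3^2$ and $\pt_4^2$ are negative.
\item[(iii)] $\delta>0$ and
$$0.9449\ldots=\frac{5t_-+2}{9}<\frac{\eps}{\delta^2}<\frac{5t_++2}{9}=1.0664\ldots.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ellA}
For an elliptic genus with real $\delta$ and $\eps$, the following are equivalent.
\begin{enumerate}
\item[(i)] It has $\hat A$-signs.
\item[(ii)] The coefficients of $\pt_1$, $\pt_3$ and $\pt_4$ are negative.
\item[(iii)] $\delta<0$ and $-\frac4{27}<\eps/\delta^2<\frac{10\sqrt2-12}{21}$.
\end{enumerate}
\end{theorem}

We do not have a closed criterion for a single arbitrary sequence to have $L$-signs, and the two obvious candidates both fail. The condition in Theorem \ref{thm:roots}(1) is not necessary: the elliptic genus with $(\delta,\eps)=(1,0.95)$ has $L$-signs, but $\lambda_3^{1/3}>\lambda_4^{1/4}$. The necessary condition $\lambda_{i+j}>\lambda_i\lambda_j>0$ is not sufficient: a rapidly growing sequence that begins $1,3,\frac72$ satisfies it, but has $\lambda_{1,1,1}<0$.

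\section{Proofs}
We begin by writing the coefficients as sums over permutations. For a tuple $J=(j_1,\ldots,j_r)$ of positive integers and $S\subseteq[r]=\{1,\ldots,r\}$, let $J_S$ be the corresponding subtuple and $j(S)$ its sum. Let $J\setminus i$ be $J$ without its $i$th entry. For a real sequence $a=(a_1,a_2,\ldots)$, define
$$Z_a(J)=\sum_{\sigma\in\Sigma_r}\ \prod_{\gamma\text{ cycle of }\sigma}a_{j(\gamma)},\qquad E_a(J)=-Z_{-a}(J),$$
with $Z_a(\emptyset)=1$. In this notation, \cite[Theorem 5]{BB}, which is a form of a formula of Doubilet \cite{Doubilet}, states that
\begin{equation}\label{eq:BB}
(-1)^{r-1}\alpha_J!\,\lambda_J=E_\lambda(J),\qquad \lambda=(\lambda_1,\lambda_2,\ldots).
\end{equation}
In particular, $K$ has $\hat A$-signs as soon as all $\lambda_k$ are negative. Also, \emph{rescaling}, by which we mean replacing every $\lambda_n$ by $c^n\lambda_n$ for some $c>0$, does not change any sign. The identities for $Z$ and $E$ that we need are proved in Section \ref{sec:comb}.

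\begin{lemma}\label{lemma:step}
Let $J$ have sum $k$ and let $\lambda_k>0$. Suppose that
$$E_\lambda(J_S)\geq0\quad\text{and}\quad\lambda_{j(S)}\leq\lambda_k^{j(S)/k}$$
for all non-empty proper subsets $S\subset[r]$. Then $E_\lambda(J)\geq0$. If the second inequality is strict for all these $S$, then $E_\lambda(J)>0$.
\end{lemma}

\begin{proof}
Rescale so that $\lambda_k=1$. Then $1-\lambda_{j(S)}\geq0$ for all $S$ as above, so every term on the right hand side of Theorem \ref{thm:recursion} below is non-negative. In the strict case the first term is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Part (1) and the `if' in part (2) follow from Lemma \ref{lemma:step} by induction on $r$. For the `only if', put $q_n=1-\lambda_n^s=-s\log\lambda_n+O(s^2)$, and let $1^k$ denote the tuple of $k$ ones. As $s\to0$ we have $Z_q(1^n)=(n-1)!\,q_n+O(s^2)$. For $k\geq2$, identity \eqref{eq:geom} below therefore gives
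\begin{align*}
E_{\lambda^s}(1^k)&=kZ_q(1^{k-1})-Z_q(1^k)\\
&=s\,(k-2)!\,\big((k-1)\log\lambda_k-k\log\lambda_{k-1}\big)+O(s^2).
\end{align*}
If this is non-negative for all $s>0$, then $\lambda_{k-1}^{1/(k-1)}\leq\lambda_k^{1/k}$.
\end{proof}

We shall use Cauchy's formula \cite[\S1.4]{Hirzebruch},
\begin{equation}\label{eq:cauchy}
zQ'(z)/Q(z)=\sum_{k\geq1}(-1)^{k-1}\lambda_kz^k .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:pick}]
By \eqref{eq:cauchy}, $\lambda_k=k\int x^{k-1}\xi\,dx$, and we may assume that this is positive. Fix $n<k$, put $\rho=\lambda_k^{1/k}$, and let $\xi_0$ be the indicator function of $[0,\rho]$. Since $\int x^{k-1}(\xi-\xi_0)\,dx=0$,
$$\lambda_n-\rho^n=n\int_0^\infty x^{n-1}\big(1-(x/\rho)^{k-n}\big)(\xi-\xi_0)\,dx .$$
The integrand is nowhere positive. Hence $\lambda_n^{1/n}<\lambda_k^{1/k}$, unless $\xi=\xi_0$ almost everywhere, in which case $Q(z)=1+\rho z$.
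\end{proof}

The next proof groups consecutive terms of an alternating series, an idea taken from the proof of \cite[Theorem 2]{BB}. Write $\zeta^*(s)=\sum_{n\geq1}(-1)^{n-1}n^{-s}$, and recall from \cite[\S2]{BB} that $\pi^{2k}h_k=4^k\zeta^*(2k)$.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Put $x_n=4/n^2$, and for $m\geq1$ define the sequence $u^m$ by
$$u^m_k=x_m^k-x_{m+1}^k+x_{m+2}^k-\cdots .$$
Then $u^1_k=\pi^{2k}h_k$, so $E_{u^1}(J)=(-1)^{r-1}\alpha_J!\,\pi^{2k}h_J$. We have $u^m_k=x_m^k-u^{m+1}_k$ and $u^{m+2}_k=x_{m+1}^k-u^{m+1}_k$. Applying \eqref{eq:geom} to both and subtracting gives
\begin{equation}\label{eq:tele}
E_{u^m}(J)=E_{u^{m+2}}(J)+\sum_{i=1}^r\big(x_m^{j_i}-x_{m+1}^{j_i}\big)Z_{u^{m+1}}(J\setminus i).
\end{equation}
For a tuple $J$ of any length $r$, set $W(J)=Z_{u^2}(J)/r!$, and for $r\geq1$ set $e(J)=E_{u^3}(J)/r!$. The case $m=1$ of \eqref{eq:tele} reads
\begin{equation}\label{eq:ratio}
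\frac{(-1)^{r-1}h_J}{M_J}=\frac{\sum_i(4^{j_i}-1)W(J\setminus i)+r\,e(J)}{\sum_i(4^{j_i}-1)}.
\end{equation}
Since $u^2=1-u^3$, identity \eqref{eq:oneminus} gives
\begin{equation}\label{eq:W}
W(J)=1-\sum_{\emptyset\neq S\subseteq[r]}\binom{r}{|S|}^{-1}e(J_S).
\end{equation}

We claim that $e(J)$ is positive and non-increasing in each entry of $J$. For $n\geq3$ we have $x_n+x_{n+1}<1$ and
$$x_n^{k+1}-x_{n+1}^{k+1}\leq(x_n+x_{n+1})(x_n^k-x_{n+1}^k).$$
Thus $x_n^k-x_{n+1}^k$ is positive and decreasing in $k\geq1$, and so is $u^m_k$ for $m\geq3$. As $E_{u^m}(J)\to0$ for $m\to\infty$, the claim follows by summing \eqref{eq:tele} over $m=3,5,7,\ldots$.

Setting $c_1=z$ and all other variables equal to zero in \eqref{eq:exp}, we get
$$\sum_{s\geq1}e(1^s)z^s=1-\prod_{n\geq3}(1-x_nz)^{(-1)^{n-1}},\qquad|z|<4 .$$
At $z=1$ the product telescopes: $\prod(1-4/n^2)$ equals $\frac13$ over the odd $n\geq3$ and $\frac12$ over the even $n\geq4$. Hence $\sum_se(1^s)=\frac13$. By \eqref{eq:W} and the claim,
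$$W(J)\geq1-\sum_{s=1}^re(1^s)>\tfrac23$$
for every tuple $J$. Together with \eqref{eq:ratio}, this proves the lower bound.

Now let $r\geq2$. By \eqref{eq:merge} and the claim, $E_{u^3}(J)\leq(r-1)E_{u^3}(J\setminus i)$, so $e(J)<e(J\setminus i)$. By \eqref{eq:W}, $e(J\setminus i)\leq1-W(J\setminus i)$. Therefore
$$r\,e(J)<\sum_i\big(1-W(J\setminus i)\big)\leq\sum_i(4^{j_i}-1)\big(1-W(J\setminus i)\big),$$
which is the upper bound.

If $r\geq2$ is fixed and all $j_i$ tend to infinity, then every $e(J_S)$ tends to $0$, and \eqref{eq:ratio} tends to $1$. For $J=1^k$, the number $h_J$ is the coefficient $(-1)^{k-1}2\zeta(2k)/\pi^{2k}$ of $z^k$ in $\sqrt z/\tanh\sqrt z$, while $M_J=3/\pi^{2k}$. So \eqref{eq:ratio} equals $\frac23\zeta(2k)$, which tends to $\frac23$.
\end{proof}

We now come to elliptic genera. We describe their leading coefficients in two ways, as polynomials and as Eisenstein series. Both descriptions are classical, see \cite{Zagier,HBJ}; we derive them to fix the normalizations.

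Put $g(w)=if'(iw)/f(iw)$. By \eqref{eq:cauchy} and the differential equation for $f$,
\begin{equation}\label{eq:ode}
g=\frac1w+2\sum_{k\geq1}\lambda_kw^{2k-1},\qquad g'^2=(g^2-2\delta)^2-4\eps .
\end{equation}
This gives $\lambda_1=\delta/3$ and $\lambda_2=(9\eps-2\delta^2)/45$. From $g''=2g^3-4\delta g$ we get, for $k\geq3$,
$$(2k+1)(k-2)\lambda_k=6\sum_{a+b=k}\lambda_a\lambda_b+4\sum_{a+b+c=k}\lambda_a\lambda_b\lambda_c-6\lambda_1\lambda_{k-1}.$$
So \eqref{eq:ode} determines all the $\lambda_k$. If $\delta\neq0$, then up to rescaling the genus depends only on the sign of $\delta$ and on
$$t=\frac{\lambda_2}{\lambda_1^2}=\frac{9\eps/\delta^2-2}{5}.$$
The recursion gives the following values of $\lambda_k/\lambda_1^k$ for $k=3,\ldots,7$:
\begin{gather*}
\frac{6t+4}{7},\qquad\frac{7t^2+20t+4}{21},\qquad\frac{170t^2+160t+56}{231},\\
\frac{1078t^3+6040t^2+5048t+768}{7007},\qquad\frac{1260t^3+2920t^2+1616t+352}{3003}.
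\end{gather*}
By \eqref{eq:BB}, $\lambda_{j,j}=(\lambda_j^2-\lambda_{2j})/2$ and $\lambda_{2,2,2}=(2\lambda_6-3\lambda_2\lambda_4+\lambda_2^3)/6$. With one more step of the recursion we obtain
\begin{equation}\label{eq:three}
\begin{gathered}
\frac{\lambda_{3,3}}{\lambda_1^6}=-\frac{A(t)}{7007},\qquad\frac{\lambda_{4,4}}{\lambda_1^8}=\frac{B(t)}{1072071},\\
\frac{\lambda_{2,2,2}}{\lambda_1^6}=\frac{2\,(539t^3-1985t^2+1523t+384)}{21021}.
\end{gathered}
\end{equation}

Next, let $\operatorname{Im}\tau>0$, and consider the functions
$$\sum_{m\in\ZZ}\frac{\pi}{\sin\pi(w+m\tau)}\qquad\text{and}\qquad\sum_{m\in\ZZ}(-1)^m\pi\cot\pi(w+m\tau),$$
with the terms $m$ and $-m$ taken together. Each is an odd function $g$ with simple poles on $\ZZ+\tau\ZZ$, no other poles, and residue $1$ at $0$. It satisfies $g(w+\omega)=\chi(\omega)g(w)$ for $\omega$ in this lattice, where $\chi(n+m\tau)$ is $(-1)^n$ in the first case and $(-1)^m$ in the second. Choose $\delta$ and $\eps$ so that $g'^2-(g^2-2\delta)^2+4\eps$ vanishes at $0$. This function is then entire and doubly periodic, so \eqref{eq:ode} holds. Expanding $g$ at $0$, we obtain an elliptic genus with
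\begin{equation}\label{eq:lattice}
\lambda_k=-\frac12\sum_m\sideset{}{'}\sum_n\frac{\chi(n+m\tau)}{(n+m\tau)^{2k}},
\end{equation}
where the prime excludes $n=m=0$. The usual Fourier expansions of the inner sums give, in the two cases,
\begin{align}
\lambda_k&=\zeta^*(2k)-(-1)^k\frac{2\pi^{2k}}{(2k-1)!}\sum_{d\geq1\text{ odd}}\frac{d^{2k-1}\nu^d}{1-\nu^d},&\nu&=e^{\pi i\tau},\label{eq:cuspL}\\
\lambda_k&=-\zeta(2k)+(-1)^k\frac{(2\pi)^{2k}}{(2k-1)!}\sum_{d\geq1}\frac{d^{2k-1}\nu^d}{1+\nu^d},&\nu&=e^{2\pi i\tau}.\label{eq:cuspA}
\end{align}
For real $\nu$ these genera are real. We include $\nu=0$, which gives the rescaled $L$- and $\hat A$-genus. The decimal values below come from summing these rapidly convergent series.

\begin{proof}[Proof of Theorem \ref{thm:ellA}]
Clearly (i) implies (ii). By the formulas for $\lambda_3$ and $\lambda_4$, condition (ii) means that $\delta<0$ and
$$-\tfrac23<t<\tfrac{6\sqrt2-10}{7}=-0.216\ldots,$$
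which is (iii). Assume that this holds. Then $\lambda_1,\ldots,\lambda_4$ are negative, and it remains to show that $\lambda_k<0$ for $k\geq5$.

In the family \eqref{eq:cuspA} with $-0.0022\leq\nu\leq0.00175$ we have $\lambda_1<0$, and the values of $t$ at the two endpoints are $-0.677\ldots$ and $-0.211\ldots$. By continuity we may assume, after rescaling, that our genus belongs to this family. The case $\nu=0$ is clear. Otherwise we can take $\tau=iy$ with $y>1.01$, or $\tau=\frac12+iy$ with $y>0.97$. In both cases $|n+m\tau|>1$ for all $m\geq1$, so for $k\geq5$ formula \eqref{eq:lattice} gives
$$|\lambda_k+\zeta(2k)|\leq\sum_{m\geq1}\sum_{n\in\ZZ}|n+m\tau|^{-10}.$$
This sum decreases with $y$. It equals $0.96\ldots$ at $\tau=1.01\,i$ and $0.84\ldots$ at $\tau=\frac12+0.97\,i$. Since $\zeta(2k)>1$, we get $\lambda_k<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellL}]
Clearly (i) implies (ii). By \eqref{eq:three}, condition (ii) means that $\delta>0$, $A(t)>0$ and $B(t)<0$. The polynomial $B$ is convex with $B(-\frac14)>0>B(0)$. The polynomial $A$ is convex on $[-\frac14,\infty)$ with $A(-\frac14)<0$. So the two inequalities together say that $t_-<t<t_+$, and (ii) is equivalent to (iii).

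Assume (ii) and (iii). We shall verify the hypotheses of Theorem \ref{thm:powers} below, which then gives (i). Put $\nu_0=0.00101$. In the family \eqref{eq:cuspL} with $|\nu|\leq\nu_0$ we have $\lambda_1>0$, and $t$ equals $1.288\ldots$ at $\nu_0$ and $1.521\ldots$ at $-\nu_0$. So after rescaling we may assume that our genus belongs to this family. Put $q_k=1-\lambda_k$.

\smallskip
\emph{Step 1: the size of $q_k$.} The sum over $d$ in \eqref{eq:cuspL} has the sign of $\nu$, and its absolute value is at most $(1-\nu_0)^{-1}\sum_{d\text{ odd}}d^{2k-1}\nu_0^d$. This places $10^5q_k$ in the following intervals.
$$
\begin{array}{c|c|c}
k&0\leq\nu\leq\nu_0&-\nu_0\leq\nu\leq0\\\hline
1&[15000,\,18000]&[17000,\,20000]\\
2&[5200,\,8600]&[2000,\,5300]\\
3&[-180,\,1500]&[1400,\,3100]\\
4&[370,\,760]&[-6,\,380]\\
5&[42,\,97]&[96,\,150]\\
6&[24,\,30]&[18,\,25]\\
7&[5.2,\,6.1]&[6,\,7]\\
8&[1.5,\,1.8]&[1.3,\,1.6]
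\end{array}
$$
For $\nu\neq0$ the lattice is $\ZZ+iy\ZZ$, where $|\nu|=e^{-\pi y}$, and so $y^2>4.8$. For $k\geq9$, formula \eqref{eq:lattice} then gives
$$|4^kq_k-1|\leq\Big(\frac49\Big)^9+\sum_{m\geq1}\sum_{n\in\ZZ}\Big(\frac4{n^2+4.8\,m^2}\Big)^9=0.26\ldots<0.3,$$
and this also holds for $\nu=0$. Hence $0.5\cdot10^{-5}>q_9>q_{10}>\cdots>0$. Finally, (ii) says that $\lambda_6>\lambda_3^2$ and $\lambda_8>\lambda_4^2$, which implies
$$q_3>q_6/2,\qquad q_4>q_8/2 .$$
Thus $0<q_k<1$ for all $k$. Moreover, $q_a>q_n$ whenever $a<n$, except possibly for the following pairs $(a,n)$, which we call \emph{exceptional}:
\begin{align*}
&(3,4),\ (3,5),\ (3,6)&&\text{if }\nu\geq0,\\
&(2,3),\ (4,5),\ (4,6),\ (4,7),\ (4,8)&&\text{if }\nu<0.
\end{align*}

\smallskip
\emph{Step 2: condition \eqref{eq:mixed}.} Let $J$ be a partition of $n$ whose parts are not all equal. A term of \eqref{eq:mixed} can be negative only if $(n-j_i,n)$ is exceptional, and each $n$ occurs as the second entry of at most one exceptional pair $(a,n)$. So suppose that $d=n-a$ occurs $\ell\geq1$ times in $J$. Choose a part $j\neq d$ and put $b=n-j$. Then $b\neq a$ and $b\geq\ell d$. The terms of the parts $d$ add up to at least $-\ell aq_n\geq-(ab/d)q_n$, and the term of $j$ is $b(q_b-q_n)$. It therefore suffices to have
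$$q_b\geq\frac nd\,q_n\qquad\text{for all }b<n\text{ with }b\neq a .$$
For the pairs $(3,4)$ and $(3,5)$, the table gives this through $5200\geq4\cdot760$ and $370\geq\frac52\cdot97$. For the five pairs with $\nu<0$ it follows, in order, from
$$17000\geq3\cdot3100,\quad1400\geq5\cdot150,\quad96\geq3\cdot25,\quad18\geq\tfrac73\cdot7,\quad6\geq2\cdot1.6 .$$
For the remaining pair $(3,6)$, the partition is $(3,2,1)$ or $(3,1,1,1)$. The part $3$ contributes $3(q_3-q_6)\geq-\frac32q_6\geq-45\cdot10^{-5}$, and a part $1$ contributes $5(q_5-q_6)\geq60\cdot10^{-5}$. So \eqref{eq:mixed} holds in all cases.

\smallskip
\emph{Step 3: powers of $\pt_1$.} The coefficient of $\pt_1^k$ is the coefficient of $z^k$ in $Q(z)$. The function $i/f(iw)=Q(-w^2)/w$ solves the differential equation in \eqref{eq:ode} for the parameters
$$\delta'=-\delta/2,\qquad\eps'=(\delta^2-\eps)/4 .$$
Hence $(-1)^k\lambda_{1^k}=2\lambda'_k$, where the $\lambda'_k$ are the leading coefficients for $(\delta',\eps')$. Now $\delta'<0$, and $\eps'/\delta'^2=1-\eps/\delta^2$ lies between $-0.07$ and $0.06$. By Theorem \ref{thm:ellA} we have $\lambda'_k<0$, so $(-1)^{k-1}\lambda_{1^k}>0$.

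\smallskip
\emph{Step 4: powers of $\pt_j$ for $j\geq2$.} The cubic in the formula \eqref{eq:three} for $\lambda_{2,2,2}$ decreases on $[1.3,1.52]$ and is positive at $1.52$. So $\pt_2^3$ has a positive coefficient. For the other powers $\pt_j^r$ we use induction on $r$. By Lemma \ref{lemma:step} it suffices to show that $\lambda_{ij}<\lambda_{rj}^{i/r}$ for $1\leq i<r$. If $(ij,rj)$ is not exceptional, this follows from $0<\lambda_{ij}<\lambda_{rj}<1$. If it is $(3,6)$ or $(4,8)$, the inequality is part of (ii). The only other exceptional pair with a common factor is $(4,6)$, and it occurs only for $\pt_2^3$.
\end{proof}

\section{Combinatorics of cycle sums}\label{sec:comb}
This section contains the formal identities used above; it does not depend on the other results of the paper. The sum $E_a$ has the same shape as Sahi's functional \cite{Sahi}. Identity \eqref{eq:merge}, and the expansion by a distinguished cycle in the proof of Theorem \ref{thm:recursion}, appear in that setting in \cite[\S3]{LS}.

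\begin{lemma}
Let $a$ be a real sequence, let $J$ be a tuple of length $r\geq1$, and let $\underline x=(x,x^2,x^3,\ldots)$ for real $x$. Then
\begin{align}
E_{\underline x-a}(J)&=\sum_{i=1}^rx^{j_i}Z_a(J\setminus i)-Z_a(J),\label{eq:geom}\\
Z_{1-a}(J)&=r!-\sum_{\emptyset\neq S\subseteq[r]}(r-|S|)!\,E_a(J_S).\label{eq:oneminus}
\end{align}
If $r\geq2$ and $J^{i\to l}$ arises from $J$ by adding $j_i$ to $j_l$ and deleting $j_i$, then
\begin{equation}\label{eq:merge}
E_a(J)=\sum_{l\neq i}E_a(J^{i\to l})-a_{j_i}E_a(J\setminus i).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the product over the cycles gives
$$Z_{a+b}(J)=\sum_{S\subseteq[r]}Z_a(J_S)\,Z_b(J_{[r]\setminus S}).$$
On tuples of length $s$, the function $Z_{\underline1}$ equals $s!$, and $Z_{-\underline x}$ vanishes if $s\geq2$, because $\Sigma_s$ has as many even as odd permutations. This proves \eqref{eq:geom} and \eqref{eq:oneminus}. For \eqref{eq:merge}, sort the permutations according to whether $i$ is fixed or is the image of some $l\neq i$, and remove $i$ from its cycle.
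\end{proof}

The following recursion is what makes Theorem \ref{thm:roots} work. After rescaling so that the top term equals $1$, all minus signs are absorbed into the sequence $q$.

\begin{theorem}\label{thm:recursion}
Let $J$ have sum $k$, suppose that $a_k=1$, and put $q=1-a$. Then
$$E_a(J)=Z_q(J\setminus1)+\sum_{1\in S\subsetneq[r]}(|S|-1)!\;q_{j(S)}\,E_a(J_{[r]\setminus S}).$$
\end{theorem}

\begin{proof}
Sorting the permutations by the support $S$ of the cycle through $1$ gives
$$E_a(J)=(r-1)!\,a_k-\sum_{1\in S\subsetneq[r]}(|S|-1)!\;a_{j(S)}E_a(J_{[r]\setminus S}).$$
Identity \eqref{eq:oneminus} for the tuple $J\setminus1$, which is trivially true if that tuple is empty, says that
$$Z_q(J\setminus1)=(r-1)!-\sum_{1\in S\subsetneq[r]}(|S|-1)!\;E_a(J_{[r]\setminus S}).$$
Subtract the second equation from the first.
\end{proof}

Lastly, we reduce the sign rule to the powers of single Pontryagin classes. Let $c_1,c_2,\ldots$ be commuting variables, and put $c_J=c_{j_1}\cdots c_{j_r}$ and $C=\sum_jc_j$. Let $N_n$ be the sum of $c_J/r$ over all ordered tuples $J$ with sum $n$, so that $\sum_nN_n=-\log(1-C)$. The exponential formula gives
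\begin{equation}\label{eq:exp}
\exp\sum_{n\geq1}a_nN_n=\sum_JZ_a(J)\frac{c_J}{r!},
\end{equation}
where $J$ runs over all ordered tuples, including the empty one.

\begin{theorem}\label{thm:powers}
Let $K$ be a multiplicative sequence with $q_n=1-\lambda_n>0$ for all $n$. Suppose that
\begin{equation}\label{eq:mixed}
\sum_{i=1}^r(n-j_i)\big(q_{n-j_i}-q_n\big)\geq0
\end{equation}
for every $n$ and every partition $(j_1,\ldots,j_r)$ of $n$ whose parts are not all equal. If the coefficient of $\pt_j^r$ is non-zero of sign $(-1)^{r-1}$ for all $j,r\geq1$, then $K$ has $L$-signs.
\end{theorem}

\begin{proof}
Put $\Phi=\exp(-\sum\lambda_nN_n)$ and $\Psi=\exp\sum q_nN_n$, so that $\Phi=(1-C)\Psi$. By \eqref{eq:BB} and \eqref{eq:exp}, the coefficient of $c_J$ in $\Phi$ is $(-1)^r\lambda_J$. Let $D$ be the derivation with $Dc_j=jc_j$. We must show that every non-constant monomial has a positive coefficient in
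$$-D\Phi=\Psi\,Y,\qquad Y=DC-(1-C)\sum_{n\geq1}nq_nN_n .$$
For a partition $J$ of $n$ with $r$ parts, the coefficient of $c_J$ in $N_n$ is $(r-1)!/\alpha_J!$. If $r\geq2$, then $\sum_i(n-j_i)=(r-1)n$ shows that the coefficient of $c_J$ in $Y$ is $(r-2)!/\alpha_J!$ times the left hand side of \eqref{eq:mixed}.

Let $\Phi_j$, $\Psi_j$ and $Y_j$ be obtained by setting all variables except $c_j$ equal to zero. By \eqref{eq:mixed}, the series $Y-\sum_jY_j$ has non-negative coefficients. So do $\Psi$ and $\Psi/\Psi_j$, which are exponentials of series with non-negative coefficients. Since $\Psi_jY_j=-D\Phi_j$, we have, coefficient by coefficient,
$$-D\Phi\ \geq\ \sum_j\frac{\Psi}{\Psi_j}\,(-D\Phi_j).$$
By hypothesis, $c_j^\ell$ has a positive coefficient in $-D\Phi_j$ for every $\ell\geq1$, so all terms on the right are non-negative. Write a given non-constant monomial as $c_j^\ell c_{J'}$, where $\ell\geq1$ and $j$ does not occur in $J'$. The coefficient of $c_{J'}$ in $\Psi/\Psi_j$ is the same as in $\Psi$, where it is positive. Hence $c_j^\ell c_{J'}$ has a positive coefficient in $-D\Phi$.
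\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} T.~Amdeberhan, J.~Shareshian and R.~P.~Stanley, \emph{Sprout symmetric functions: Part 1}, arXiv:2605.27828.

\bibitem{BB} A.~Berglund and J.~Bergstr\"om, \emph{Hirzebruch $L$-polynomials and multiple zeta values}, Math. Ann. \textbf{372} (2018), 125--137; arXiv:1708.05547.

\bibitem{Doubilet} P.~Doubilet, \emph{On the foundations of combinatorial theory VII: Symmetric functions through the theory of distribution and occupancy}, Studies in Appl. Math. \textbf{51} (1972), 377--396.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and modular forms}, Vieweg, 1992.

\bibitem{Li} P.~Li, \emph{The complex genera, symmetric functions and multiple zeta values}, arXiv:2112.01192.

\bibitem{LS} E.~H.~Lieb and S.~Sahi, \emph{On the extension of the FKG inequality to $n$ functions}, J. Math. Phys. \textbf{63} (2022); arXiv:2107.09838.

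\bibitem{Ochanine} S.~Ochanine, \emph{Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques}, Topology \textbf{26} (1987), 143--151.

\bibitem{Sahi} S.~Sahi, \emph{Higher correlation inequalities}, Combinatorica \textbf{28} (2008), 209--227.

\bibitem{Weiss} M.~S.~Weiss, \emph{Dalian notes on rational Pontryagin classes}, arXiv:1507.00153.

\bibitem{Zagier} D.~Zagier, \emph{Note on the Landweber--Stong elliptic genus}, in: Elliptic curves and modular forms in algebraic topology, Lecture Notes in Math. \textbf{1326}, Springer, 1988, 216--224.

\end{thebibliography}

\end{document}
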